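\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\td}{\,{\rm d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Wave equation with degenerate superlinear damping]{Non-uniqueness of finite energy solutions for the wave equation with degenerate superlinear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave equation with the degenerate damping $|u|^k|u_t|^{m-1}u_t$, where $k>0$ and $m>1$, on a bounded domain of $\R^n$. We first show that global weak solutions exist and that all of them satisfy the energy identity. We then prove that they are not unique: if $n\ge3$ and $k<5$, then for every $m>1$ there is a dense set of initial data each of which has a continuum of weak solutions. No external force is used. The same is true for $n=2$ if $k<5$ and $m>1+k/3$, and in every dimension if $m>k+1$. For $n=1$ and $k\ge1$ the last condition is shown to be sharp.
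\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We consider the wave equation with degenerate damping
\begin{equation}\label{eq1}
\begin{cases}
u_{tt}-\Delta u+|u|^k g(u_t)=f(u), & (t,x)\in\R_+\times\Omega,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x), & x\in\Omega,\\
u(t,x)=0, & (t,x)\in\R_+\times\p\Omega,
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\R^n$, $n\ge1$. The following assumptions are in force throughout.
\begin{itemize}
\item[({\bf G})] $k>0$, and $g(\xi)=|\xi|^{m-1}\xi$ with $m>1$.
\item[({\bf F})] The source $f$ is locally Lipschitz, and $|f(\xi)|\le c_f(|\xi|+|\xi|^p)$ with $1\le p\le k+m$ and $(n-2)p<n+2$.
\end{itemize}
Both $f=0$ and $f(\xi)=\pm|\xi|^{p-1}\xi$ are allowed. The question is whether initial data of finite energy determine the solution.

For $k=0$ the damping is a monotone function of the velocity, so it has a good sign in the energy estimate for the difference of two solutions. This is the basis of the theory of Lions and Strauss \cite{LS}, which was extended to equations with sources by Georgiev and Todorova \cite{GT} and by Bociu and Lasiecka \cite{BL}. For $m=1$ the damping is the time derivative of a monotone function of $u$, and it has a good sign after one integration in time. Uniqueness results for such displacement dependent damping can be found in Pata and Zelik \cite{PZ} and, with vanishing coefficients allowed, in Liu, Meng and Zhang \cite{LMZ}.

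When $k>0$ and $m\neq1$, neither structure is present. Pitts and Rammaha \cite{PR} studied the sublinear case $m<1$. The general theory is due to Barbu, Lasiecka and Rammaha \cite{BLR1,BLR2,BLR3}. They constructed generalized solutions, defined by a variational inequality, and identified $p=k+m$ as the threshold between global existence and blow-up. They proved existence and uniqueness of finite energy weak solutions under further restrictions, which exclude $m>1$, and they also obtained unique solutions of higher regularity for data in $H^2\times H^1$. To our knowledge, uniqueness in the energy space has remained open for superlinear damping, even when $f=0$.

We show that it fails. The relevant ranges of exponents, drawn in Figure \ref{fig}, are
\begin{equation}\label{ranges}
\begin{array}{lll}
\text{(I)} & n\ge1, & m>k+1;\\
\text{(II)} & n\ge2, & k<5,\quad m>1+k/3;\\
\text{(III)} & n\ge3, & k<5,\quad m>1.
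\end{array}
\end{equation}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=0.9,yscale=0.6]
\fill[black!10] (0,1)--(6,7)--(0,7)--cycle;
\fill[black!22] (0,1)--(5,6)--(5,8/3)--cycle;
\fill[black!34] (0,1)--(5,8/3)--(5,1)--cycle;
\draw[->,thick] (0,0)--(6.6,0) node[right]{$k$};
\draw[->,thick] (0,0)--(0,7.5) node[right]{$m$};
\draw[thick] (0,1)--(6,7);
\draw[thick] (0,1)--(5,8/3);
\draw[thick] (0,1)--(6.3,1);
\draw[thick,dashed] (5,1)--(5,6);
\draw (5,0)--(5,0.15);
\node[below] at (5,0){5};
\node[left] at (0,1){1};
\node at (1.6,5){\small I: $n\ge1$};
\node at (3.8,3.3){\small II: $n\ge2$};
\node at (3.9,1.55){\small III: $n\ge3$};
\node[right] at (6,7){\small $m=k+1$};
\node[right] at (5,8/3){\small $m=1+k/3$};
\end{tikzpicture}
\caption{Exponents for which weak solutions are not unique}\label{fig}
\end{figure}

Our main result, Theorem \ref{main}, states that in each of these ranges there is a dense set of initial data each of which has a continuum of global weak solutions. All these solutions are continuous in the energy space and satisfy the energy identity. For $n\ge3$ this covers, in particular, every pair $k>0$, $m>1$ with $k+m\le 2n/(n-2)$, and it reaches down to the line $m=1$, where uniqueness holds for $f=0$. For $n=1$ and $k\ge1$ we prove uniqueness when $m\le k+1$ (Theorem \ref{string}), so that (I) is the exact range in that case. For example, the finite energy solutions of
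\[
u_{tt}-\Delta u+u^2u_t^3=0
\]
are unique for all data if and only if $n=1$.

The mechanism is as follows. The data contain a sequence of parallel beams, each one smaller than the previous one and travelling just ahead of it. A beam has large velocity but, because of its very high frequency, almost no displacement. Left alone, it is therefore hardly damped. If it meets a wave of larger displacement, the damping is switched on and the beam is absorbed. We choose an asymmetric velocity profile, for which the absorption emits a positive wave that is strong enough to switch on the damping in the next beam. In one solution no beam is absorbed. In another, each beam is triggered by the one ahead of it, along an infinite chain which starts at $t=0$.

Several ingredients have precedents. Concentration along a light ray is the scaling of Lindblad's counterexamples to local existence \cite{Li}. Geometric optics for dissipative semilinear waves was developed by Joly, M\'etivier and Rauch \cite{JMR}. Non-uniqueness caused by an infinite chain of modes, each acting on the next, was used by Coiculescu and Palasek \cite{CP} for the Navier--Stokes equations. Turning the dissipation into space-time integrability of $u$, in order to control terms that the energy does not, is a technique of Todorova and Yordanov \cite{TY} and of Liu, Meng, Han and Zhang \cite{LMHZ} for $k=0$. Lemma \ref{spacetime} is an estimate of this kind, with a different proof.

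Some cases are not decided here. They are $k\ge5$, $m\le k+1$ for $n\ge2$; $m\le1+k/3$ for $n=2$; and $k<1$, $m\le k+1$ for $n=1$. The restriction $k<5$ is used only through the embedding in Lemma \ref{embed}.

Section 2 collects notation and linear estimates. Section 3 proves the energy identity, existence, and uniqueness in one dimension. The beams are constructed in Section 4, and the a priori estimates for the corresponding solutions are derived in Section 5. Non-uniqueness is proved in Section 6.

\section{Preliminaries}
We write $\Box=\p_t^2-\Delta$, $\p u=(u_t,\nabla u)$, and $\|\cdot\|$ for the norm of $L^2(\Omega)$. Set
\[
q=k+m+1,\qquad \kappa=\frac{k}{m+1},\qquad \cH=\big(H^1_0(\Omega)\cap L^q(\Omega)\big)\times L^2(\Omega).
\]
The space $\cH$ is dense in $H^1_0\times L^2$, and coincides with it if $(n-2)q\le2n$. An auxiliary force $\phi\in L^2(\R_+\times\Omega)$ will be used in approximations.

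\begin{Def}[Weak solution]\label{weak}
A weak solution of
\begin{equation}\label{forced}
\Box u+|u|^kg(u_t)=f(u)+\phi
\end{equation}
on $[0,T]$ is a function $u$ such that
\begin{equation}\label{class}
(u,u_t):[0,T]\to\cH\ \text{ is weakly continuous},\qquad |u|^\kappa u_t\in L^{m+1}((0,T)\times\Omega),
\end{equation}
and \eqref{forced} holds in the sense of distributions. It is a weak solution of \eqref{eq1} if $\phi=0$ and $(u,u_t)(0)=(u_0,u_1)$.
\end{Def}

The second condition in \eqref{class} says that the dissipation is finite. We have $|u|^kg(u_t)=|u|^\kappa g(|u|^\kappa u_t)$, $|f(u)|\le C(|u|+|u|^{k+m})$ and $(k+m-\kappa)\frac{m+1}m=q$. Hence every weak solution satisfies
\begin{equation}\label{form}
\Box u=G_1+|u|^\kappa G_2\quad\text{with}\quad G_1\in L^2,\ G_2\in L^{(m+1)/m}.
\end{equation}
We shall use the elementary inequalities
\begin{equation}\label{elem}
\begin{gathered}
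(g(\xi+v)-g(\xi))v\ge2^{1-m}|v|^{m+1},\\
|g(\xi+v)-g(\xi)|\le C\big(|v|^m+|\xi|^{m-1}|v|\big).
\end{gathered}
\end{equation}

The construction takes place in $\R^d$ with $d\le3$. There we write
\[
x=(x_1,y),\qquad s=t-x_1,\qquad L=\p_t+\p_{x_1},
\]
and we often use $(t,s,y)$ as coordinates. The variable $y$ is absent if $d=1$. A \emph{ray} is a line on which $(s,y)$ is constant, and $L$ is the derivative along rays. By $\cP G$ we denote the solution of $\Box w=G$ in $\R_+\times\R^d$ with zero data. Since $d\le3$, the operator $\cP$ preserves positivity.

\begin{lemma}[Linear estimates in a slab]\label{linear}
Let $0<T\le1$, $\ell>0$ and $D=\{0<t<T,\ 0<s<\ell\}$. Let $G\in L^1$ have compact support and vanish for $s<0$. Then $w=\cP G$ satisfies
\begin{gather}
\sup_{t\le T}\|\p w(t)\|_{L^2(s<\ell)}+\ell^{-1/2}\|\nabla_yw\|_{L^2(D)}\le C\|G\|_{L^1_tL^2_x(D)},\label{L1}\\
\|Lw\|_{L^2(D)}\le2\ell\|G\|_{L^2(D)},\label{L2}\\
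\|w\|_{L^1(D)}\le\ell\|G\|_{L^1(D)}.\label{L3}
\end{gather}
Moreover, there is $c_d>0$ such that, for almost every ray,
\begin{equation}\label{L4}
\int_0^Tw(t,s,y)\td t=c_d\int_{\sigma>0}\frac{\big[\sigma(2T-2t'-\sigma)-|y-y'|^2\big]_+^{\frac{3-d}2}}{\sigma}\,G(t',s',y')\td t'\td s'\td y',
\end{equation}
where $\sigma=s-s'$ and $[\xi]_+^0$ is the indicator function of $\xi>0$.
\end{lemma}
\begin{proof}
We may assume that $G$ is smooth. For a weight $\psi=\psi(s)$, the multipliers $\psi w_t$ and $\psi Lw$ give
\begin{align*}
\frac12\frac{\rm d}{{\rm d}t}\int\psi|\p w|^2-\frac12\int\psi'\big(|Lw|^2+|\nabla_yw|^2\big)&=\int\psi\,w_t\,\Box w,\\
\frac12\frac{\rm d}{{\rm d}t}\int\psi\big(|Lw|^2+|\nabla_yw|^2\big)-\int\psi'|Lw|^2&=\int\psi\,Lw\,\Box w.
\end{align*}
Take $\psi$ nonincreasing, equal to $2-s/\ell$ on $[0,\ell]$ and to $0$ for $s>\ell+\eta$, and let $\eta\to0$. Since $w=0$ for $s<0$, the first identity gives
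\begin{equation}\label{slab}
\frac12\int_{s<\ell}|\p w(T)|^2\td x+\frac1{2\ell}\iint_D|\nabla_yw|^2\le\iint_D\Big(2-\frac s\ell\Big)w_t\,\Box w,
\end{equation}
and likewise for all smaller $T$. This implies \eqref{L1}. The second identity gives \eqref{L2}.

The integral in $y$ of the fundamental solution is the one-dimensional fundamental solution. Hence $\int|w|\td y\le\frac12\|G\|_{L^1(D)}$ in $D$, and \eqref{L3} follows. Finally, for $d=1,2,3$ the fundamental solution in the forward cone is $\frac12$, $\frac1{2\pi}(t^2-|x|^2)^{-1/2}$ and $\frac1{2\pi}\delta(t^2-|x|^2)$, respectively. Since $t^2-|x|^2=s(2t-s)-|y|^2$, integration in $t$ gives \eqref{L4}.
\end{proof}

Let $\cM$ be the uncentered Hardy--Littlewood maximal operator in the variable $t$. The next result is proved in \cite{FS} for $\ell^{p_2}$ in place of $L^{p_2}(\omega)$. The form below follows by approximation with step functions.

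\begin{lemma}[Fefferman--Stein inequality]\label{FS}
Let $1<p_1,p_2<\infty$ and let $\omega\subset\R^d$ be open. Then $\cM$ is bounded on $L^{p_1}(\R;L^{p_2}(\omega))$, with a bound depending only on $p_1$ and $p_2$.
\end{lemma}

\section{Existence and the energy identity}
In this section we show that the class of weak solutions is the natural one: solutions exist, and none of them loses or gains energy anomalously.

\subsection{The energy identity}
We use the symmetric difference quotients of Koch and Lasiecka \cite{KL}. For $m=1$, an argument with a weight depending on $u$ appears in \cite{LMZ}.

\begin{lemma}[Local energy identity]\label{identity}
Let $u$ satisfy \eqref{class} and \eqref{form}. Let $z,\psi$ be smooth on $[0,T]\times\overline\Omega$, with $z=0$ near $\p\Omega$, and put $w=u-z$. Then
\begin{equation}\label{local}
\Big[\frac12\int_\Omega\psi|\p w|^2\td x\Big]_0^T=\int_0^T\!\!\int_\Omega\Big(\frac12\psi_t|\p w|^2-w_t\nabla\psi\cdot\nabla w+\psi\,w_t\,\Box w\Big).
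\end{equation}
\end{lemma}
\begin{proof}
By \eqref{form}, $\Box u\in L^1$. The formula
\begin{equation}\label{test}
\Big[\int_\Omega u_t\varphi\td x\Big]_0^T=\int_0^T\!\!\int_\Omega\big(u_t\varphi_t-\nabla u\cdot\nabla\varphi+\varphi\,\Box u\big)
\end{equation}
therefore extends from smooth $\varphi$ to bounded $\varphi\in H^1((0,T)\times\Omega)$ that vanish on $\p\Omega$. By truncation and dominated convergence, boundedness can be replaced by $|u|^\kappa\varphi\in L^{m+1}$.

Extend $u$ by $u(0)$ for $t<0$ and by $u(T)$ for $t>T$, and put $D_\eta u=(u(t+\eta)-u(t-\eta))/2\eta$. For all real $\xi,\xi'$ we have $|\xi|^\kappa|\xi-\xi'|\le C\big|\int_\xi^{\xi'}|r|^\kappa\td r\big|$. Consequently
\[
|u|^\kappa|D_\eta u|\le C\cM\big(|u|^\kappa u_t\big)\in L^{m+1}.
\]
Thus $\varphi=\psi D_\eta u$ is allowed in \eqref{test}, and $\iint\varphi\,\Box u\to\iint\psi u_t\Box u$ as $\eta\to0$ by dominated convergence. For $U=u_t$ and $U=\nabla u$,
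\begin{align*}
\int_0^T\psi\,U\cdot D_\eta U\td t={}&-\int_0^{T-\eta}\frac{\psi(t+\eta)-\psi(t)}{2\eta}\,U(t)\cdot U(t+\eta)\td t\\
&+\frac1{2\eta}\int_{T-\eta}^T\psi\,U(t)\cdot U(t+\eta)\td t-\frac1{2\eta}\int_0^\eta\psi\,U(t)\cdot U(t-\eta)\td t.
\end{align*}
The second line vanishes for $U=u_t$. For $U=\nabla u$ its integral over $\Omega$ tends to $\frac12[\int\psi|\nabla u|^2]_0^T$, by weak continuity. For the same reason the left side of \eqref{test} tends to $\frac12[\int\psi u_t^2]_0^T$. This proves \eqref{local} for $z=0$.

For general $z$, expand both sides of \eqref{local}. The terms quadratic in $z$ agree because $z$ is smooth. The mixed terms agree by \eqref{test} with $\varphi=\psi z_t$ and an integration by parts.
\end{proof}

In particular, every weak solution of \eqref{eq1} satisfies, for all $t$,
\begin{equation}\label{energy}
\frac12\|\p u(t)\|^2+\int_0^t\!\!\int_\Omega|u|^k|u_t|^{m+1}=\frac12\|\p u(0)\|^2+\int_0^t\!\!\int_\Omega f(u)u_t.
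\end{equation}
Hence $\|\p u(t)\|$ is continuous. Since also $|u|^\kappa u\in W^{1,m+1}(0,T;L^{m+1})$, we have $(u,u_t)\in C([0,T];\cH)$.

\subsection{Existence of weak solutions}
For $\nu\ge1$ let $[\xi]_\nu=\max\{-\nu,\min\{\xi,\nu\}\}$ and $\pi_\nu(\xi)=\max\{|[\xi]_\nu|,1/\nu\}^\kappa$. Consider the Dirichlet problem for the truncated equation
\begin{equation}\label{trunc}
\Box u+\pi_\nu(u)^{m+1}g([u_t]_{\nu^2})=f([u]_\nu)+\phi.
\end{equation}
Its nonlinearity is a globally Lipschitz function of $(u,u_t)$ and vanishes at the origin. So it has a unique global solution in $H^1_0\times L^2$, which depends continuously on the data and the force, and the usual domain of dependence property holds with speed one.

\begin{thm}[Existence by truncation]\label{exist}
Let $u^i$ solve \eqref{trunc} with $\nu=\nu_i\to\infty$, with data converging in $\cH$ and forces converging in $L^2(\R_+\times\Omega)$. Then a subsequence converges in $C([0,T];L^2(\Omega))$, for every $T$, to a global weak solution $u$ of \eqref{forced} with the limiting data and force. Moreover, $\sup_{t\le T}\|(u,u_t)\|_\cH$ is bounded in terms of $T$ and the norms of the data and the force. In particular, \eqref{eq1} has a global weak solution for all $(u_0,u_1)\in\cH$.
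\end{thm}
\begin{proof}
Let $u$ solve \eqref{trunc}, and put $\bar u=[u]_\nu$ and $\mathfrak d=\pi_\nu(u)^{m+1}g([u_t]_{\nu^2})u_t$. If $\eta>0$ and $\nu>\eta^{-1/m}$, then
\[
|\bar u|^{k+m}|u_t|\le\eta\,\mathfrak d+\eta^{-1/m}|\bar u|^q.
\]
Indeed, either $|\bar u|^m\le\eta|g([u_t]_{\nu^2})|$, or $|[u_t]_{\nu^2}|\le\eta^{-1/m}|\bar u|<\nu^2$, and in the second case $[u_t]_{\nu^2}=u_t$. Fix $\eta$ small and apply Gronwall's lemma to
\[
\frac12\|\p u\|^2+\int_\Omega\int_0^{|u|}\min\{r,\nu\}^{k+m}\td r\td x.
\]
We obtain bounds for $\p u$ in $L^\infty L^2$, for $\bar u$ in $L^\infty L^q$ and for $\mathfrak d$ in $L^1$, on $[0,T]$ and uniformly for large $\nu$.

Put $\theta^i=\pi_{\nu_i}(u^i)[u^i_t]_{\nu_i^2}$. The damping term equals $\pi_{\nu_i}(u^i)g(\theta^i)$, and $|\theta^i|^{m+1}\le\mathfrak d^i$. By these bounds and the equation, along a subsequence $u^i\to u$ in $C([0,T];L^2)$ and almost everywhere, and $\p u^i(t)\rightharpoonup\p u(t)$ for every $t$, with a weakly continuous limit. Furthermore $\pi_{\nu_i}(u^i)\to|u|^\kappa$ in $L^{m+1}$, because $k<q$, and $[u^i_t]_{\nu_i^2}\rightharpoonup u_t$ in $L^2$. By Egorov's theorem, $\theta^i\rightharpoonup\theta:=|u|^\kappa u_t$ in $L^{m+1}$. We may assume that $g(\theta^i)\rightharpoonup\tilde g$ in $L^{(m+1)/m}$. Then $u$ satisfies \eqref{class} and
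\[
\Box u+|u|^\kappa\tilde g=f(u)+\phi.
\]
Lemma \ref{identity} gives an energy identity for $u$, with dissipation $\iint\tilde g\theta$. We compare it with the energy identity for $u^i$. The work of the source is a difference of potential energies, and it converges because $H^1_0$ is compactly embedded in $L^{p+1}$. By weak lower semicontinuity of $\|\p u^i(T)\|$,
\[
\limsup_{i\to\infty}\iint g(\theta^i)\theta^i\le\iint\tilde g\theta.
\]
The monotonicity argument of \cite{LS} now gives $\tilde g=g(\theta)$. A diagonal subsequence works for all $T$.
\end{proof}

\subsection{Uniqueness in one dimension}
\begin{thm}[Uniqueness for the string]\label{string}
Let $n=1$, $k\ge1$ and $m\le k+1$. Then \eqref{eq1} has exactly one weak solution for each $(u_0,u_1)\in H^1_0\times L^2$.
\end{thm}
\begin{proof}
A weak solution is bounded on $[0,T]\times\Omega$. Since $m\le k+1$, we have
\[
|u|^{k-1}|u_t|^m\le\big(|u|^k|u_t|^{m+1}\big)^{1-1/k}\big(u_t^2\big)^{1/k}\quad\text{where }|u_t|\ge1.
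\]
Thus $|u|^{k-1}|u_t|^m\in L^1((0,T)\times\Omega)$.

Let $u,v$ be two solutions with the same data. Extend $w=u-v$ by odd reflection to a periodic function. Then $w_\pm=w_t\pm w_x$ satisfy $(\p_t\mp\p_x)w_\pm=\Box w\in L^1$. Integrating along characteristics, we find that $I(t)=\int_\Omega(|w_+|+|w_-|)\td x$ satisfies
\[
I(t)=\int_0^t\!\!\int_\Omega S\,\Box w,\qquad S=\operatorname{sgn}w_++\operatorname{sgn}w_-.
\]
Here $|S|\le2$ and $Sw_t\ge0$. At a point where $|u|\ge|v|$, write
\[
|u|^kg(u_t)-|v|^kg(v_t)=|v|^k\big(g(u_t)-g(v_t)\big)+\big(|u|^k-|v|^k\big)g(u_t).
\]
The first term has the sign of $w_t$. The second is bounded by $k|u|^{k-1}|u_t|^m|w|$. Where $|v|>|u|$ we exchange $u$ and $v$. Since $\|w(t)\|_\infty\le I(t)$,
\[
I(t)\le C\int_0^t\Big(1+\int_\Omega\big(|u|^{k-1}|u_t|^m+|v|^{k-1}|v_t|^m\big)\td x\Big)I\td t',
\]
and $I=0$ by Gronwall's lemma.
\end{proof}

\section{Construction of the initial data}
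From now on we assume one of the conditions \eqref{ranges}, and we put $d=1,2,3$ in the cases (I), (II), (III), respectively. Thus $d\le n$,
\begin{equation}\label{super}
(d+1)(k+m-1)>4k,\qquad\text{and}\qquad k<5\ \text{ if }d\ge2.
\end{equation}
Until the proof of Theorem \ref{main} we work in $[0,1]\times\B$, where $\B=\{x\in\R^d:|x|<3\}$. A function is called \emph{radial} if it depends on $y$ only through $|y|$.

\subsection{The scales}
Fix exponents $\max\{k,1\}<k_1<k_2$, with $k_2=5$ if $d\ge2$. Fix also an integer $N\ge k_1/k$, and let $P=1+\max\{2k,6/k\}$. For $j\ge2$ and a small $\gamma>0$ define
\begin{gather*}
\ell_j=2^{-j},\qquad \mu_j=\ell_j^{(d+1)/2},\qquad \delta_j=\ell_j^\gamma,\qquad K_j=j^P,\qquad \Gamma_j=e^{\sqrt j},\qquad \eps_j=K_j\delta_j^{m-1},\\
V_j=(\eps_j\ell_j^{-k})^{\frac1{k+m-1}},\qquad M_j=V_j\ell_j,\qquad Q_j=V_j\mu_j,\qquad E_j=V_j^2\mu_j.
\end{gather*}
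The last four numbers measure the velocity, displacement, momentum and energy of the wave emitted by the $j$th beam. Note that
\begin{equation}\label{rel}
M_j^kV_j^{m-1}=\eps_j,\qquad M_j^k(V_j/\delta_j)^{m-1}=K_j.
\end{equation}
For $\gamma=0$, the powers of $\ell_j$ in $M_j$ and in $E_j/\delta_j$ would be $\frac{m-1}{k+m-1}$ and $\frac{d+1}2-\frac{2k}{k+m-1}$. Both are positive, the second by \eqref{super}. We can therefore fix $\gamma>0$ such that
\begin{equation}\label{geom}
\eps_j,\ M_j,\ Q_j,\ E_j\ \text{ and }\ E_j/\delta_j\ \text{ all have the form }\ j^a2^{-bj}\ \text{ with }b>0.
\end{equation}
The bound $\sum_{i\ge j}i^a2^{-bi}\le Cj^a2^{-bj}$ will be used without comment.

The $j$th beam occupies the tube $\cT_j=\{0<t<1,\ (s,y)\in\omega_j\}$, where
\[
\omega_j=\Big\{\tfrac34\ell_j<s<\ell_j,\ \ r_j<|y|<2r_j\Big\},\qquad r_j=\frac{\sqrt{\ell_j}}{16j}.
\]
The tubes are disjoint, and $|\omega_j|$ is a constant multiple of $j^{1-d}\mu_j$, with $|\omega_j|\le\mu_j$.

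Only indices $j\ge j_0$ are used, and $j_0$ will be increased finitely many times. The constants $C,c>0$ depend only on $k,m,d,f$ and the exponents fixed above. They never depend on $j$, on $j_0$, or on the parameters $J,\alpha,T$ introduced below.

\subsection{The beams}
Put $m'=m/(m-1)$ and
\[
h(A)=\sum_{i=0}^N(-1)^i\binom Ni\big(1+(1+i)A\big)^{-m'},\qquad A\ge0.
\]
This is an $N$th finite difference, so it is a positive multiple of
\[
A^N\int_{[0,1]^N}\big(1+(1+\theta_1+\dots+\theta_N)A\big)^{-m'-N}\td\theta.
\]
Hence
\begin{equation}\label{h}
0<h(A)\le CA^N(1+A)^{-N-m'}\quad\text{for }A>0,\qquad \int_0^\infty h(A)\td A<\infty.
\end{equation}
For a function $u$ on $\cT_j$ define, in the coordinates $(t,s,y)$,
\begin{equation}\label{F}
A_j=K_j\int_0^t\Big|\frac{u(t',s,y)}{M_j}\Big|^k\td t',\qquad F_j=V_jK_j\Big|\frac u{M_j}\Big|^kh(A_j)=V_j\,h(A_j)\,LA_j,
\end{equation}
and set $F_j=0$ outside $\cT_j$. The function $F_j\ge0$ will be the mean force exerted by the beam.

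By Theorem \ref{exist} there is $C_*$ such that the solutions constructed there on $\B$ satisfy $\sup_{t\le1}(\|u\|_{H^1}+\|u_t\|)\le C_*$ whenever the data and the force have norm at most $1$. Let $\cU$ be the set of all radial functions on $[0,1]\times\B$ with this bound. The point of the next lemma is that one beam works for all $u\in\cU$.

\begin{lemma}[A beam and its approximate evolution]\label{beam}
For every large $j$ there are radial data $(u_0^j,u_1^j)$, supported in $\{x:(-x_1,y)\in\omega_j\}$, such that
\begin{equation}\label{data}
|u_0^j|\le\ell_jM_j,\qquad \|\nabla u_0^j\|^2+\|u_1^j\|^2\le CE_j/\delta_j,
\end{equation}
and with the following property. For every $u\in\cU$ there are radial functions $z_j,\zeta_j,\rho_j$, vanishing outside $\overline{\cT_j}$, such that $z_j$ is Lipschitz with initial data $(u_0^j,u_1^j)$, $\zeta_j$ is bounded, and
\begin{gather}
\Box z_j+|u|^kg(\zeta_j)+F_j=\rho_j,\qquad \|\rho_j\|_{L^2(\cT_j)}\le\ell_jE_j^{1/2},\label{b1}\\
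|z_j|\le\ell_jM_j,\qquad |\p_tz_j-\zeta_j|\le CV_j,\qquad \iint_{\cT_j}|u|^k|\zeta_j|^m\le CQ_j.\label{b2}
\end{gather}
Identity \eqref{local} remains valid when $z$ is a finite sum of such functions $z_j$.
\end{lemma}
\begin{proof}
We omit the index $j$.

(i) {\it The profile.} For $0\le i\le N$ put
\[
B_i=\Big(\frac{2(1+i)}{m-1}\Big)^{\frac1{m-1}},\qquad b_i^0=(-1)^{i+1}B_i\frac V\delta,\qquad \bar\chi_i=\delta\binom NiB_i^{-m}.
\]
For large $j$ we have $\sum\bar\chi_i<1$. Let $\chi_i$ be the $1$-periodic extensions of the indicator functions of disjoint subintervals of $[0,1]$ with lengths $\bar\chi_i$. Put $\Xi_i(\xi)=\int_0^\xi(\chi_i-\bar\chi_i)$, so that $|\Xi_i|\le1$.

For $0\le a\in L^4(\cT)$ let
\[
A[a]=(V/\delta)^{m-1}\int_0^ta(t',s,y)\td t',\qquad F[a]=V(V/\delta)^{m-1}a\,h(A[a]).
\]
By \eqref{rel}, $F=F[|u|^k]$. As $h$ is bounded and Lipschitz, the map $a\mapsto F[a]$ is Lipschitz from bounded subsets of $L^4$ to $L^2$. Given a nonnegative radial $\tilde a\in C_c^\infty(\cT)$, the smooth functions
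\[
b_i=b_i^0\big(1+(1+i)A[\tilde a]\big)^{-\frac1{m-1}}
\]
satisfy
\begin{equation}\label{ode}
2Lb_i=-\tilde a\,g(b_i),\qquad \tilde a\sum_i\bar\chi_i\,g(b_i)=-F[\tilde a],\qquad \int_0^1\tilde a|b_i|^m\td t\le2|b_i^0|.
\end{equation}
For a radial cutoff $\varphi(s,y)\in C_c^\infty(\omega)$ with $0\le\varphi\le1$, and for $\lambda\ge4/\ell$, define
\[
z=\frac\varphi\lambda\sum_ib_i\,\Xi_i(\lambda s),\qquad \zeta=\varphi\sum_ib_i\,\chi_i(\lambda s).
\]
We have $\Box\big(b\,\Xi(\lambda s)\big)=2\lambda(Lb)\,\Xi'(\lambda s)+(\Box b)\,\Xi(\lambda s)$, and the $\chi_i$ have disjoint supports. Therefore $z_t-\zeta=-\varphi\sum\bar\chi_ib_i+O(\lambda^{-1})$, and the equation in \eqref{b1} holds with
\begin{equation}\label{rho}
\rho=(a\varphi^m-\tilde a\varphi)\sum_ig(b_i)\chi_i(\lambda s)+F[a]-\varphi F[\tilde a]+O(\lambda^{-1}),\qquad a=|u|^k.
\end{equation}
The terms $O(\lambda^{-1})$ are measured in $L^\infty$, with constants depending on $j$, $\tilde a$ and $\varphi$.

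(ii) {\it Choice of the parameters.} The set $\cU$ is relatively compact in $L^2(\cT)$. Its elements depend on at most two space variables, and $\omega$ stays away from the axis $y=0$. Hence $\cU$ is bounded in $L^r(\cT)$ for every $r<\infty$, and $\{|u|^k:u\in\cU\}$ is relatively compact in $L^4(\cT)$.

Given $\eta>0$, choose a finite $\eta$-net for this set consisting of functions $\tilde a$ as above, and choose $\varphi$ with $\|1-\varphi\|_{L^4(\cT)}\le\eta$. For $u\in\cU$ use an element of the net with $\|a-\tilde a\|_{L^4}\le\eta$. Since $\int_\omega\chi_i(\lambda s)\le2\bar\chi_i|\omega|$, we get from \eqref{rho} and \eqref{ode}
\[
\|\rho\|_{L^2}\le C(j)\eta+C(j,\eta)\lambda^{-1},\qquad \iint a|\zeta|^m\le C(j)\eta+4|\omega|\sum_i\bar\chi_i|b_i^0|.
\]
Also $\bar\chi_i|b_i|\le\bar\chi_i|b^0_i|\le CV$. Taking first $\eta$ small and then $\lambda$ large gives \eqref{b1} and \eqref{b2} for all $u\in\cU$.

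Each $\tilde a$ vanishes near $t=0$, so $b_i=b_i^0$ there. Thus the initial data of $z$ do not depend on $u$. They satisfy \eqref{data} for large $\lambda$, because $\bar\chi_i|b_i^0|^2\le CV^2/\delta$. Finally, if we mollify the functions $\Xi_i$, then $z$, $\p z$ and $\Box z$ converge boundedly and almost everywhere on each time slice. This proves the last assertion.
\end{proof}

\subsection{Admissible solutions}
Let $\phi_j$ equal $jV_j$ on $\cT_j\cap\{t<1/j\}$ and $0$ elsewhere. Then $\|\phi_j\|_{L^2}^2\le jE_j\to0$. For $J\ge j_0$ and $\alpha\in[0,1]$, let $u^{J,\alpha,\nu}$ be the solution of \eqref{trunc} in $\B$ with
\begin{equation}\label{Jdata}
\text{data }\ \sum_{j=j_0}^J(u_0^j,u_1^j)\qquad\text{and force }\ \alpha\phi_{J+1}.
\end{equation}
By \eqref{data} and \eqref{geom}, these data converge in $\cH$ as $J\to\infty$, and their norms tend to zero as $j_0\to\infty$, uniformly in $J$.

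We call $u$ an \emph{admissible solution} with parameters $(J,\alpha)$ if it is a limit of $u^{J,\alpha,\nu}$, as in Theorem \ref{exist}, along some sequence $\nu\to\infty$. For large $j_0$ every admissible solution belongs to $\cU$. A point $(t',s',y')$ influences $(t,s,y)$ only if $s\ge s'$ and $|y-y'|^2\le2(s-s')$. Hence $u$ is compactly supported in $\B$, it vanishes for $s<0$, and
\begin{equation}\label{supp}
\big|\{u\ne0,\ s<\ell_j,\ t<1\}\big|\le C\mu_j.
\end{equation}

\section{A priori estimates}
In this section $u$ is an admissible solution. We show that $u$ is close to $\cP F$, where $F$ is the total mean force, and then we bound $F$.

Take $z_j,\zeta_j,\rho_j$ from Lemma \ref{beam}, and let $z,\zeta,\rho$ be their sums over $j_0\le j\le J$. Define $F_j$ by \eqref{F} for $j\le J$, and put $F_{J+1}=\alpha\phi_{J+1}$ and $F=\sum_{j=j_0}^{J+1}F_j$. With
\[
w=u-z,\qquad v=u_t-\zeta,\qquad e=|u|^k\big(g(u_t)-g(\zeta)\big),\qquad R=f(u)-e,
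\]
we have
\begin{equation}\label{eqw}
\Box w=F+R-\rho,\qquad w(0)=w_t(0)=0,\qquad w_t=v-(z_t-\zeta).
\end{equation}
For $T\in(0,1]$ and $j_0\le j\le J+1$, let $D_j=\{0<t<T,\ 0<s<\ell_j\}$. This slab meets $\cT_i$ only if $i\ge j$. Define
\begin{gather*}
\cN_j(w)^2=\frac1{E_j}\Big(\sup_{t\le T}\int_{s<\ell_j}|\p w|^2\td x+\frac1{\ell_j}\iint_{D_j}|\nabla_yw|^2\Big),\\
\cD_j=\frac1{E_j}\iint_{D_j}|u|^k|v|^{m+1},\qquad \cE_j=\cN_j(w)^2+\cD_j.
\end{gather*}
On the $j$th tube we use the normalized norms
\[
|U|_{p_1,p_2}=\bigg(\int_0^T\Big(\frac1{\mu_j}\int_{\omega_j}|U|^{p_2}\td s\td y\Big)^{p_1/p_2}\td t\bigg)^{1/p_1}.
\]
They are nondecreasing in $p_1$ and $p_2$. The index $j$ will be clear from the context. Finally, set
\[
X_j=|F_j/V_j|_{1,2}=E_j^{-1/2}\|F_j\|_{L^1(0,T;L^2)}.
\]

\begin{lemma}[Space-time estimate]\label{spacetime}
For $j_0\le j\le J+1$,
\begin{gather}
\iint_{D_j}|u|^q\le C\ell_j^{m+1}E_j(\eps_j+\cD_j),\label{st1}\\
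\|R\|_{L^1(D_j)}\le C2^{-cj}Q_j(1+\cE_j),\qquad \|f(u)v\|_{L^1(D_j)}\le C\ell_jE_j(1+\cE_j).\label{st2}
\end{gather}
\end{lemma}
\begin{proof}
For fixed $x$, the times with $(t,x)\in D_j$ form an interval of length at most $\ell_j$, and $w=0$ at its left end. Let $\tilde w$ be the integral of $v$ in $t$ from this end. The line $x=\text{const}$ spends a time at most $\ell_i$ in $\cT_i$. By \eqref{eqw} and \eqref{b2},
\[
|u-\tilde w|\le|z|+C\sum_{i\ge j}V_i\ell_i\le C_1M_j.
\]
Thus $U=(|\tilde w|-C_1M_j)_+$ satisfies $U\le|u|\le U+2C_1M_j$ and $|\p_tU^{1+\kappa}|\le C|u|^\kappa|v|$. Since $(1+\kappa)(m+1)=q$, Poincar\'e's inequality in $t$ gives $\iint_{D_j}U^q\le C\ell_j^{m+1}E_j\cD_j$. By \eqref{rel} we have $M_j^q\mu_j=\eps_j\ell_j^{m+1}E_j$, so \eqref{st1} follows from \eqref{supp}.

We now omit the index $j$. By \eqref{st1}, \eqref{supp} and H\"older's inequality,
\begin{equation}\label{lower}
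\iint_D|u|^r\le CM^r\mu\,(1+\cD/\eps)^{r/q},\qquad 0<r\le q.
\end{equation}
Since $(M^k\mu)^{\frac1{m+1}}E^{\frac m{m+1}}=\eps^{\frac1{m+1}}Q$ and $\eps\le1$, it follows that
\[
\iint_D|u|^k|v|^m\le\Big(\iint_D|u|^k\Big)^{\frac1{m+1}}(E\cD)^{\frac m{m+1}}\le CQ\,\eps^{1/q}(1+\cD).
\]
By \eqref{b2}, $\iint_D|u|^k|\zeta|^m\le CQ$. So \eqref{elem} and H\"older's inequality give
\[
\|e\|_{L^1(D)}\le CQ\,\eps^{1/(mq)}(1+\cD).
\]
It remains to treat the source. Poincar\'e's inequality and \eqref{b2} yield
\[
\ell^{-1}\|u\|_{L^2(D)}+\|v\|_{L^2(D)}\le CE^{1/2}(1+\cN(w)).
\]
Hence $\|u\|_{L^1(D)}\le C\ell Q(1+\cE)$ and $\|uv\|_{L^1(D)}\le C\ell E(1+\cE)$. By \eqref{lower} and \eqref{st1},
\begin{gather*}
\iint_D|u|^{k+m}\le C\ell^mQ(\eps+\cD),\\
\iint_D|u|^{k+m}|v|\le\Big(\iint_D|u|^q\Big)^{\frac m{m+1}}(E\cD)^{\frac1{m+1}}\le C\ell^mE(\eps+\cD).
\end{gather*}
Together with \eqref{geom}, these bounds prove \eqref{st2}.
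\end{proof}

\begin{lemma}[Embedding on a tube]\label{embed}
If $U$ is radial and vanishes for $s\le0$, then
\[
|U/M_j|_{2,2}\le\cN_j(U),\qquad |U/M_j|_{k_2,2k_2}\le j^C\cN_j(U).
\]
\end{lemma}
\begin{proof}
Let $\hat U(t,s,y)=M_j^{-1}U(t,\ell_js,\sqrt{\ell_j}\,y)$ for $0<s<1$. Then
\[
\sup_t\|\p_s\hat U\|_{L^2}^2+\int_0^T\|\nabla_y\hat U\|_{L^2}^2\td t\le\cN_j(U)^2,\qquad \|\hat U\|_{L^2}\le\|\p_s\hat U\|_{L^2}.
\]
This gives the first claim. For $d=1$ it gives $|\hat U|\le\cN_j(U)$, and so the second claim.

Let $d\ge2$. In the plane, the Gagliardo--Nirenberg inequality and a rescaling of one variable give
\[
\|W\|_{L^{10}}^5\le C\|W\|_{L^2}\|\p_1W\|_{L^2}^2\|\p_2W\|_{L^2}^2.
\]
Regard $\hat U$ as a function of $(s,|y|)$ on the rectangle $(0,1)\times(\frac1{16j},\frac1{8j})$, and extend it to the plane by reflections and a cutoff. This costs only powers of $j$, as does the Jacobian of polar coordinates. Hence the fifth power of the $L^{10}$ norm of $\hat U(t)$ on the rescaled $\omega_j$ is at most
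\[
j^C\cN_j(U)^3\big(\cN_j(U)^2+\|\nabla_y\hat U(t)\|_{L^2}^2\big).
\]
Integration in $t$ finishes the proof, since $k_2=5$.
\end{proof}

\begin{lemma}[Reduction to the mean force]\label{reduce}
Let $x_j=1/\Gamma_j$, or let $x_j=\Lambda K_j^{1/2}$ with some $\Lambda\ge1$. Suppose that $X_j\le x_j$ for $j_0\le j\le J+1$. Then for these $j$, with constants independent of $\Lambda$,
\begin{gather}
|u/M_j|_{2,2}\le Cx_j,\qquad |u/M_j|_{k_2,2k_2}\le j^Cx_j,\label{r1}\\
|(u-\cP F)/M_j|_{1,1}\le C2^{-cj}(1+x_j^2).\label{r2}
\end{gather}
\end{lemma}
\begin{proof}
By Lemmas \ref{identity} and \ref{beam}, inequality \eqref{slab} holds for $w$ on $D_j$, and for all smaller values of $T$. By \eqref{eqw},
\[
w_t\,\Box w=(F-\rho)w_t-ev+f(u)v-R\,(z_t-\zeta).
\]
Here $ev\ge2^{1-m}|u|^k|v|^{m+1}$. The integral of the last term is bounded by $C\sum_{i\ge j}V_i\|R\|_{L^1(D_i)}$. Using \eqref{b1}, \eqref{st2} and $V_iQ_i=E_i$, we obtain
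\[
\cE_j\le C\cE_j^{1/2}\sum_{i=j}^{J+1}\Big(\frac{E_i}{E_j}\Big)^{1/2}(X_i+\ell_i)+C2^{-cj}\sum_{i=j}^{J+1}\frac{E_i}{E_j}(1+\cE_i).
\]
For both choices of $x_j$ we have $\ell_j\le Cx_j$ and $2^{-cj}\le Cx_j^2$. So the finite number $S=\max_j\cE_j/x_j^2$ satisfies $S\le CS^{1/2}+C+C2^{-cj_0}S$. For large $j_0$ this gives $\cE_j\le Cx_j^2$.

Now \eqref{r1} follows from Lemma \ref{embed} and \eqref{b2}. By \eqref{eqw}, $u-\cP F=z+\cP(R-\rho)$. Since $\|\rho\|_{L^1(D_j)}\le C\ell_jQ_j$ and $\ell_jQ_j=M_j\mu_j$, estimate \eqref{r2} follows from \eqref{L3} and \eqref{st2}.
\end{proof}

The hypothesis of Lemma \ref{reduce} has still to be verified. The direct bound of $F_j$ by $|u|^k$ is too weak for this. We use instead that $\int F_j\td t\le CV_j$ on each ray, and that a function which is regular along a ray cannot become large before $A_j$ does.

\begin{lemma}[Bound for the mean force]\label{force}
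There is a constant $\Lambda$ such that, for large $j_0$, every admissible solution satisfies $X_j\le\Lambda K_j^{1/2}$ for $T=1$ and $j_0\le j\le J+1$.
\end{lemma}
\begin{proof}
Define
\[
Y_j(T)=\inf\big\{|F'|_{2,2}+\Gamma_j|F''|_{1,2}\ :\ F_j/V_j=F'+F''\big\},
\]
where $F',F''$ are radial functions on $\cT_j\cap\{t<T\}$. Then $X_j\le Y_j$. Since $F_j\in L^2$, the function $Y_j$ is continuous and $Y_j(0+)=0$. Also $Y_{J+1}\le\sqrt{J+1}\le K_{J+1}^{1/2}$. Let $\Lambda\ge2$ and suppose that $Y_i(T)\le\Lambda K_i^{1/2}$ for all $i$. By continuity, it suffices to prove that $Y_j(T)\le\frac12\Lambda K_j^{1/2}$ for $j\le J$. In this proof the constants do not depend on $\Lambda$.

(i) {\it Splitting of $u$.} Choose decompositions with $|F_i'|_{2,2}+\Gamma_i|F_i''|_{1,2}\le2\Lambda K_i^{1/2}$. Fix $j\le J$, and on $\cT_j\cap\{t<T\}$ write
\[
\hat u:=\frac u{M_j}=W+H,\qquad W=\frac1{M_j}\cP\sum_iV_iF_i',\qquad H=\frac{u-\cP F}{M_j}+\frac1{M_j}\cP\sum_iV_iF_i''.
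\]
By \eqref{L2} and $M_j\mu_j^{1/2}=\ell_jE_j^{1/2}$,
\begin{equation}\label{LW}
|LW|_{2,2}\le C\Lambda K_j^{1/2}.
\end{equation}
By \eqref{L1} and Lemma \ref{embed}, the second term of $H$ is at most $\Lambda j^C/\Gamma_j$ in the norm $|\cdot|_{k_2,2k_2}$. By the same estimates and \eqref{r1}, the first term is at most $\Lambda j^C$ in this norm. By \eqref{r2} it is at most $\Lambda^2j^C2^{-cj}$ in the norm $|\cdot|_{1,1}$. As $k_1<k_2$, H\"older's inequality gives an exponentially small bound for it in the norm $|\cdot|_{k_1,2k_1}$. Therefore
\begin{equation}\label{H}
|H|_{k_1,2k_1}\le\Lambda^2j^C/\Gamma_j.
\end{equation}

(ii) {\it The exceptional set.} Extend $H$ by zero for $t\notin(0,T)$, let $\cM$ act along rays, and put
\[
Z=\big\{|\hat u|>1,\ \cM H>|\hat u|/16\big\}.
\]
On $Z$ we have $F_j/V_j\le CK_j|\hat u|^{k_1}\le CK_j(\cM H)^{k_1}$. Lemma \ref{FS} and \eqref{H} give
\begin{equation}\label{bad}
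\Gamma_j\,|1_ZF_j/V_j|_{1,2}\le\Lambda^{2k_1}j^C\Gamma_j^{1-k_1}\le1,
\end{equation}
provided that $j_0$ is large depending on $\Lambda$.

(iii) {\it The remaining set.} On almost every ray, $W$ is absolutely continuous and $W(0)=0$. Fix such a ray and put $I=\int_0^T|LW|^2\td t$. Let $t_1$ be a Lebesgue point of $H$ on it which lies outside $Z$ and at which $\xi:=|\hat u(t_1)|>1$. Then $|W(t_1)|\ge15\xi/16$. Since $|W(t_1)|^2\le t_1I$, the number $\tau=\xi^2/(16I)$ is less than $t_1$.

On $(t_1-\tau,t_1)$ we have $|W|\ge11\xi/16$, and the mean of $|H|$ is at most $\xi/16$. So $|\hat u|\ge\xi/2$ on at least half of this interval, and
\[
A_j(t_1)\ge cK_j\xi^{k+2}/I.
\]
With $\vartheta=k/(k+2)<1$, it follows from this and \eqref{h} that
\[
F_j(t_1)/V_j=K_j\xi^kh(A_j)\le CK_j^{1-\vartheta}I^\vartheta A_j^\vartheta h(A_j)\le CK_j^{1-\vartheta}I^\vartheta.
\]
Where $|\hat u|\le1$ we have $F_j/V_j\le CK_j$. Moreover, $\int_0^TF_j\td t\le V_j\int_0^\infty h$ by \eqref{F}. Integrating over the rays, and using H\"older's inequality and \eqref{LW}, we get
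\[
|1_{Z^c}F_j/V_j|_{2,2}^2\le C\big(K_j+K_j^{1-\vartheta}|LW|_{2,2}^{2\vartheta}\big)\le C\Lambda^{2\vartheta}K_j.
\]
Together with \eqref{bad}, this shows that $Y_j(T)\le C_2\Lambda^\vartheta K_j^{1/2}$. We fix $\Lambda$ so that $C_2\Lambda^\vartheta\le\Lambda/2$, and then take $j_0$ large.
\end{proof}

From now on $\Lambda$ is fixed and is absorbed in the constants.

\section{Non-uniqueness of weak solutions}
We distinguish solutions by the averages
\[
\Psi_j(u)=\frac1{M_j|\omega_j|}\int_{\omega_j}\int_0^{1/j}|u(t,s,y)|\td t\td s\td y,
\]
which are continuous in $C([0,1];L^2)$. The next two lemmas show that the force $\phi_{J+1}$, however small, changes all of them by amounts independent of $J$.

\begin{lemma}[No absorption without a trigger]\label{quiet}
Let $j_0$ be large and let $u$ be admissible with $\alpha=0$. Then $\Psi_j(u)<j^{-4}$ for $j_0\le j\le J$.
\end{lemma}
\begin{proof}
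Here $X_{J+1}=0$. Suppose that $X_j\le1/\Gamma_j$ for all $j$ at some time $T$. Put $\beta=k_1/k\in(1,N]$ and $a=K_j|u/M_j|^k$. By \eqref{h}, $h(A)\le CA^{\beta-1}$. H\"older's and Minkowski's inequalities, followed by \eqref{r1}, give
\[
X_j\le C|aA_j^{\beta-1}|_{1,2}\le C|a|_{1,2\beta}^\beta\le CK_j^\beta|u/M_j|_{k_1,2k_1}^{k_1}\le j^C\Gamma_j^{-k_1}\le\frac1{2\Gamma_j}.
\]
The $X_j$ are continuous in $T$ and vanish at $T=0$. Hence $X_j\le1/\Gamma_j$ for $T=1$. By \eqref{r1}, $\Psi_j(u)\le j^C/\Gamma_j<j^{-4}$.
\end{proof}

\begin{lemma}[Propagation of absorption]\label{loud}
Let $j_0$ be large and let $u$ be admissible with $\alpha=1$. Then $\Psi_j(u)>j^{-3}$ for $j_0\le j\le J$.
\end{lemma}
\begin{proof}
Let $c_0=\min\{1,\frac12\int_0^1h\}$. We prove by downward induction that
\begin{equation}\label{ind}
\iint_{\{t<1/j\}}F_j\ge c_0V_j|\omega_j|.
\end{equation}
For $j=J+1$ this holds by the definition of $\phi_{J+1}$. Assume it for $j+1$.

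Let $(s,y)\in\omega_j$, $(s',y')\in\omega_{j+1}$ and $t'<1/(j+1)$. Then $\sigma=s-s'\in(\ell_j/4,\ell_j)$, $|y-y'|\le4r_j$ and $2/j-2t'-\sigma\ge1/(2j^2)$. Hence
\[
\sigma\Big(\frac2j-2t'-\sigma\Big)-|y-y'|^2\ge\frac{\ell_j}{16j^2}.
\]
Since $F\ge F_{j+1}\ge0$, formula \eqref{L4} gives, on almost every ray of $\cT_j$,
\[
\int_0^{1/j}\cP F\td t\ge\frac c{\ell_j}\Big(\frac{\sqrt{\ell_j}}j\Big)^{3-d}V_{j+1}|\omega_{j+1}|\ge2c_*M_jj^{-2},
\]
where $c_*>0$ does not depend on $j$.

By Lemma \ref{force}, estimates \eqref{r1} and \eqref{r2} hold with $T=1$ and $x_j=\Lambda K_j^{1/2}$. Recall that $|\omega_j|\ge cj^{-2}\mu_j$. By Chebyshev's inequality there is a set of rays of measure at least $|\omega_j|/2$ on which $\hat u=u/M_j$ satisfies
\begin{equation}\label{rays}
\int_0^{1/j}|\hat u|\td t\ge c_*j^{-2},\qquad \int_0^{1/j}|\hat u|^2\td t\le Cj^2K_j.
\end{equation}
In particular $\Psi_j(u)\ge\frac12c_*j^{-2}>j^{-3}$.

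Consider one of these rays. If $k\ge1$, then H\"older's inequality gives $A_j(1/j)\ge K_j(c_*j^{-2})^k\ge cj$. If $k<1$, we use
\[
\Big(\int|\hat u|\Big)^{2-k}\le\int|\hat u|^k\,\Big(\int|\hat u|^2\Big)^{1-k}
\]
and \eqref{rays} to get $A_j(1/j)\ge cK_j^kj^{-6}\ge cj^k$. In both cases $A_j(1/j)\ge1$ for large $j_0$. By \eqref{F}, $\int_0^{1/j}F_j\td t\ge V_j\int_0^1h$ on these rays, which proves \eqref{ind} for $j$.
\end{proof}

We can now prove the main result. Intermediate solutions are obtained by a connectedness argument, as in Kneser's theorem for ordinary differential equations.

\begin{thm}[Non-uniqueness]\label{main}
Let Assumptions {\rm({\bf G})} and {\rm({\bf F})} hold, and let $(n,k,m)$ satisfy one of the conditions \eqref{ranges}. Then there is a dense set of data in $\cH$ for each of which problem \eqref{eq1} has a continuum of distinct global weak solutions. All of them belong to $C(\R_+;\cH)$ and satisfy the energy identity \eqref{energy}. For each of these data, there are two weak solutions which differ on every interval $(0,\tau)$.
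\end{thm}
\begin{proof}
Let $v_0,v_1\in C_c^\infty(\Omega)$. Such pairs are dense in $\cH$, and each of them vanishes on some ball contained in $\Omega$. After a translation this ball is $\{|x|<4\eta\}$, with $\eta\le1/2$. Write $x=(x',x'')\in\R^d\times\R^{n-d}$. Let $\chi(x'')$ be smooth, equal to $1$ for $|x''|\le2\eta$, and supported in $|x''|<3\eta$; if $n=d$, let $\chi=1$. Take $j_0$ so large that the preceding lemmas hold and that all the sets $\cT_j\cap\{t<1/j\}$, $j\ge j_0$, lie in $\{|x'|+t<\eta\}$. Define
\begin{equation}\label{final}
(u_0,u_1)=(v_0,v_1)+\chi(x'')\sum_{j\ge j_0}(u_0^j,u_1^j)(x').
\end{equation}
These data tend to $(v_0,v_1)$ in $\cH$ as $j_0\to\infty$. So it suffices to prove the assertions for them.

For each $J\ge j_0$ there is $\nu_J\ge J$ such that
\begin{equation}\label{gap}
\Psi_j(u^{J,0,\nu_J})<j^{-4},\qquad \Psi_j(u^{J,1,\nu_J})>j^{-3}\qquad\text{for }j_0\le j\le J.
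\end{equation}
Otherwise Theorem \ref{exist} would give an admissible solution contradicting Lemma \ref{quiet} or Lemma \ref{loud}.

Given any sequence $\alpha_J\in[0,1]$, let $U^J$ solve \eqref{trunc} in $\Omega$ with $\nu=\nu_J$, with the force $\alpha_J\chi\phi_{J+1}$, and with the data \eqref{final} summed only over $j\le J$. By the domain of dependence property and \eqref{Jdata},
\[
U^J(t,x)=u^{J,\alpha_J,\nu_J}(t,x')\qquad\text{in the cone }\ |x|+t<2\eta.
\]
As $J\to\infty$, the data converge to \eqref{final} and the forces converge to zero. By Theorem \ref{exist}, a subsequence of $U^J$ converges to a global weak solution $U$ of the unforced problem \eqref{eq1}. In the cone, $U$ does not depend on $x''$. Hence $\Psi_j(U)$ is defined, and it is the limit of $\Psi_j(u^{J,\alpha_J,\nu_J})$ along the subsequence.

Taking $\alpha_J\equiv0$ and $\alpha_J\equiv1$, we obtain from \eqref{gap} two solutions with $\Psi_j\le j^{-4}$ and $\Psi_j\ge j^{-3}$, respectively, for all $j\ge j_0$. They differ on every interval $(0,1/j)$.

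Finally, let $\beta\in(j_0^{-4},j_0^{-3})$. The function $\alpha\mapsto\Psi_{j_0}(u^{J,\alpha,\nu_J})$ is continuous, so by \eqref{gap} it takes the value $\beta$ at some $\alpha_J$. The resulting solution satisfies $\Psi_{j_0}(U)=\beta$. Different values of $\beta$ therefore give different solutions. Continuity in $\cH$ and the identity \eqref{energy} hold for all weak solutions, by Section 3.
\end{proof}

\section{Summary}
The wave equation with damping $|u|^k|u_t|^{m-1}u_t$ has global weak solutions, and they all obey the energy identity. Nevertheless the initial data do not determine them. For $n\ge3$ and $0<k<5$, uniqueness fails on a dense set of data as soon as the damping is superlinear in the velocity. For $n=1$ and $k\ge1$, it fails exactly when $m>k+1$. The cause is the dependence of the friction on the displacement, which lets the absorption of one high frequency beam bring about the absorption of a larger one.

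\end{document}
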